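\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{defi}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The adjoint braid representations are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. We prove that, for every $n\geq 2$, the horizontal chords generate the full general linear Lie algebra of the space of $\Aut(\g)$-invariant tensors in $\g^{\otimes n}$. The main step is a theorem on Jacobi diagrams with any number of loops. We deduce that the Knizhnik--Zamolodchikov monodromy on this space is projectively Zariski dense outside a discrete set of parameters.
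\end{abstract}

\section{Introduction}

The operad $Lie$ is spanned by trivalent trees, modulo antisymmetry and the Jacobi identity. In the presence of an invariant scalar product the leaves can be glued to each other, and trees give way to Jacobi diagrams. For the standard facts about these diagrams see \cite{BN}.

Let $\g$ be a complex simple Lie algebra, and let $(e_a)$ be a basis that is orthonormal for an invariant form. The Jacobi diagrams with $n$ legs, evaluated in $\g$, span the space
$$H_n=(\g^{\otimes n})^{\Aut(\g)}.$$
If $\g$ has no outer automorphisms, for instance if $\g=E_8$, this is the space of all invariant tensors.

The little discs operad provides operators on $H_n$. The fundamental group of its $n$-th space is the pure braid group $P_n$, whose graded Lie algebra is generated by the horizontal chords $t_{ij}$. The chord $t_{ij}$ acts on the $i$-th and $j$-th factors of $\g^{\otimes n}$ as
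$$t=\sum_a \ad e_a\otimes \ad e_a .$$
In knot theory these operators appear as the residues of the Knizhnik--Zamolodchikov connection. For generic parameter its monodromy is the braid representation of the quantum group of $\g$ \cite{Kohno,Drinfeld}, which computes the link invariants in the adjoint colour. One wants to know whether this representation is irreducible, and how large its image is. Our main theorem answers the infinitesimal form of both questions.

\begin{Thm}\label{main}
For every complex simple Lie algebra $\g$ and every $n\geq 2$, the operators $t_{ij}$ generate $\gl(H_n)$ as a Lie algebra.
\end{Thm}

Density theorems are known for the Jones representations, by Freedman, Larsen and Wang \cite{FLW} and Kuperberg \cite{Kdense}, and for the Birman--Wenzl--Murakami representations, by Marin \cite{Marin}. Lehrer and Zhang \cite{LZ} proved irreducibility for the tensor powers of strongly multiplicity free modules, a class that contains the adjoint module only for $\ssl_2$. Wenzl \cite{Wenzl} studied certain summands of the tensor powers in type $E$. These proofs rest on explicit branching rules or presentations. For $E_8$ the adjoint module is the smallest one, and we know of no earlier proof of irreducibility for all $n$. The only decomposition that we use is that of $\g\otimes\g$.

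We prove Theorem \ref{main} in section 2. Salvatore and Tauraso \cite{ST} showed that $Lie$ is a free non-symmetric operad, and a step of their proof uses the Jacobi identity to control the relative position of two leaves of a tree. We study the relative position of two legs in a diagram with arbitrarily many loops. The outcome is Proposition \ref{alt}: a weight system on connected diagrams with at least three legs is alternating, provided that it vanishes whenever two legs are joined by a bracket or by a horizontal chord. No Lie algebra is involved in this statement. It implies that $H_n$ is irreducible under chords and permutations, and an argument on three strands then gives the whole of $\gl(H_n)$.

In section 3 we pass to the monodromy. Theorem \ref{dense} says that the Zariski closure of the image of $P_n$ contains $SL(H_n)$ for all parameters outside a discrete set. Corollary \ref{unit} gives topological density in the projective unitary group at all large levels.

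We do not determine the exceptional parameters, which may depend on $n$, and we do not treat the invariant tensors on which outer automorphisms act non-trivially. Nor does Proposition \ref{alt} settle the main open problems on Jacobi diagrams with unlabelled legs, namely their rate of growth and the odd Vassiliev conjecture \cite{Kodd}.

\section{Proof of the main theorem}

A {\em diagram} on a finite set $Z$ is a finite graph whose vertices are univalent or trivalent. The univalent vertices, called {\em legs}, are labelled bijectively by $Z$, and the trivalent ones are cyclically oriented. The {\em size} of a diagram is its number of trivalent vertices. Let $J_s(Z)$ be the complex vector space spanned by the {\em connected} diagrams of size $s$ on $Z$, modulo the antisymmetry and Jacobi (IHX) relations. For example, if $|Z|=k+1$ then $J_{k-1}(Z)$ is spanned by trees, and is $Lie(k)$.

\begin{defi}
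A {\em weight system} of size $s$ on $Z$ is a linear form $W$ on $J_s(Z)$. It is {\em alternating} if every transposition of $Z$ changes its sign. The {\em distance} $d_W(a,b)$ of two distinct legs is the least $\ell$ such that some connected diagram $D$ with $W(D)\neq 0$ contains an embedded path from $a$ to $b$ through exactly $\ell$ trivalent vertices. If $W=0$ all distances are infinite.
\end{defi}

Thus distance 1 corresponds to a bracket $[a,b]$, and distance 2 to a chord joining the legs $a$ and $b$. Up to sign, we write a diagram containing a path with $\ell$ trivalent vertices as
\begin{equation}\label{path}
(b,\ \ad y_1\cdots\ad y_\ell\; a).
\end{equation}
Here $y_i$ is the third half-edge at the $i$-th vertex, and the rest of the diagram is understood. Identities of the free Lie algebra can be applied to such an expression, and all the resulting diagrams are connected.

\begin{lem}\label{parity}
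Let $\tau$ exchange the labels $a$ and $b$. If $d_W(a,b)\geq\ell$ and $W\tau=(-1)^{\ell+1}W$, then $d_W(a,b)\geq \ell+1$.
\end{lem}

\begin{proof}
Let $D$ be as in \eqref{path}. Exchanging $y_i$ and $y_{i+1}$ changes $D$ by a diagram containing $\ad[y_i,y_{i+1}]$, in which the path is shorter. So $W(D)$ does not depend on the order of the $y_i$. Since
$$\tau D=(-1)^\ell(b,\ \ad y_\ell\cdots\ad y_1\;a),$$
we get $W(\tau D)=(-1)^\ell W(D)$, and therefore $W(D)=0$.
\end{proof}

\begin{defi}
A weight system $W$ on $Z$ gives rise to weight systems of smaller size in three ways.
\begin{enumerate}
\item {\em Merging} two legs $a,b$ into a new leg $c$. Here $W^\mu(D)$ is the value of $W$ on the diagram obtained from $D$ by substituting $[a,b]$ for $c$.
\item {\em Splitting} a leg $u$ into two new legs $u',u''$. Here $W^\delta(D)$ is the value of $W$ on the diagram obtained from $D$ by joining $u'$ and $u''$ at a new trivalent vertex, whose third edge ends in $u$.
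\item {\em Absorbing a chord} between $a$ and $b$. Here $W^t(D)$ is the value of $W$ on the diagram obtained from $D$ by adding an edge with one end next to the leg $a$ and the other next to the leg $b$.
\end{enumerate}
\end{defi}

The sizes drop by 1, 1 and 2 respectively. The orientations of the new vertices affect only a global sign, which is irrelevant. Up to renaming the legs, $W^t$ is obtained by splitting $a$ and merging one of the two new legs with $b$. The roles of $a$ and $b$ can be interchanged in this description.

Fix a leg $v$, and for $a\neq v$ put
$$\kappa_W(a)=d_W(a,v)-2 .$$
The first estimate below is of the kind familiar from Kostrikin's calculus of sandwiches \cite{Kostrikin}.

\begin{lem}\label{kappa}
Suppose that the operation does not involve $v$. Then $\kappa$ does not decrease on the legs that are not involved, and on the others
\begin{align*}
\kappa_{W^\mu}(c)&\geq\kappa_W(a)+\kappa_W(b),\\
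\kappa_{W^\delta}(u'),\ \kappa_{W^\delta}(u'')&\geq\kappa_W(u)-1,\\
\kappa_{W^t}(a),\ \kappa_{W^t}(b)&\geq\kappa_W(a)+\kappa_W(b)-1 .
\end{align*}
\end{lem}

\begin{proof}
A path between legs that are not involved is left unchanged. A path from $v$ to $u'$ or $u''$ extends to a path from $v$ to $u$ with one more trivalent vertex. For merging we use the Leibniz rule
$$(v,\ \ad y_1\cdots\ad y_\ell\,[a,b])=\sum_{S\subseteq\{1,\dots,\ell\}}(v,\ [\,y_S\,a,\ y_{S^c}\,b\,]),$$
where $y_S$ is the ordered product of the $\ad y_i$ with $i\in S$. The term indexed by $S$ contains a path from $v$ to $a$ with $|S|+1$ trivalent vertices, and a path from $v$ to $b$ with $\ell-|S|+1$. If $W$ is non-zero on some term, then $\ell+2\geq d_W(a,v)+d_W(b,v)$. This is the first inequality. The third follows from the first two, by the two descriptions of $W^t$.
\end{proof}

We must also check that the operations do not give zero. The point is the well-known vanishing of a leg attached to a bridge, compare \cite{Kodd}.

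\begin{lem}\label{nonzero}
Let $W\neq0$ and $|Z|\geq2$.
\begin{enumerate}
\item If $d_W(a,b)=1$, then merging $a$ and $b$ gives $W^\mu\neq0$.
\item Suppose that all distances are at least $2$. Then splitting any leg $u$ gives $W^\delta\neq0$. If $W^\delta$ is alternating, then $W$ is alternating in $Z\setminus\{u\}$.
\item Suppose that all distances are at least $2$, and $d_W(a,b)=2$. Then $W^t$ is non-zero and symmetric in $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because deleting a bracket of two legs leaves a connected diagram.

For (2), let $D$ be connected. Delete $u$ and the adjacent trivalent vertex, to get a diagram $D'$ with new legs $u',u''$. Suppose that $D'$ is disconnected, and let $C$ be the component of $u'$. Adding up the Jacobi relations at the vertices of $C$ shows that $u$, attached next to $u'$, equals a signed sum of terms in which $u$ is attached next to one of the other legs of $C$. Each term contains a bracket of two legs, so $W(D)=0$. If instead $D'$ is connected, then $W(D)=\pm W^\delta(D')$. Both claims follow.

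For (3), choose $D$ with $W(D)\neq0$ and with a chord between $a$ and $b$. By the argument just given, applied to $u=a$, deleting the chord does not disconnect $D$. Hence $W^t\neq0$. Finally, the new chord is the middle edge of an arc carrying $\ad a\,\ad b$. Exchanging the two ends of this arc changes it by $\ad[a,b]$, and $W$ vanishes on the difference.
\end{proof}

\begin{prop}\label{alt}
Let $W$ be a weight system with at least three legs, in which all distances are at least $3$. Then $W$ is alternating.
\end{prop}

\begin{proof}
We prove three statements about weight systems $W$ of size $s$, by simultaneous induction on $s$. In the first and the third a leg $v$ is given.

\begin{itemize}
\item[$(A_s)$] If $\kappa_W(a)\geq1$ for all $a\neq v$, and $\sum_{a\neq v}\kappa_W(a)\geq\max(3,|Z|)$, then $W=0$.
\item[$(B_s)$] If $|Z|\geq3$ and all distances are at least 3, then $W$ is alternating.
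\item[$(C_s)$] If $|Z|\geq4$ and $\kappa_W(a)\geq1$ for all $a\neq v$, then all distances are at least 3.
\end{itemize}

For $s=0$ the only connected diagram with legs is a single edge, whose ends have distance 0, and there is nothing to prove. Let $s>0$, so that all distances are positive, and assume the three statements in smaller size. We use Lemmas \ref{kappa} and \ref{nonzero} throughout. Note that in $(A_s)$ and $(C_s)$ a pair of legs at distance 1 or 2 cannot contain $v$.

\smallskip

{\em Proof of $(C_s)$.} If two legs have distance 1, merge them. Then $W^\mu\neq0$ has $|Z|-1\geq3$ legs, and its values of $\kappa$ are positive with sum at least $|Z|-1$. This contradicts $(A_{s-1})$. If the least distance is 2, absorb a chord realizing it. Then $W^t$ is non-zero and symmetric in two legs, and its values of $\kappa$ are positive. But it is alternating by $(C_{s-2})$ and $(B_{s-2})$, a contradiction.

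\smallskip

{\em Proof of $(A_s)$.} Suppose that $W\neq0$. Merging and absorbing a chord preserve the hypotheses of $(A)$. So, by $(A_{s-1})$ and $(A_{s-2})$, all distances are at least 3.

If some leg has $\kappa_W\geq3$, split it. The number of legs grows by one, and the sum of the values of $\kappa$ grows by at least one. This contradicts $(A_{s-1})$. Hence all values of $\kappa_W$ are 1 or 2. The lower bound on their sum now shows that $|Z|\geq3$, and that some leg $u$ has $\kappa_W(u)=2$, that is $d_W(u,v)=4$.

Split $u$. Then $W^\delta$ has at least four legs and positive values of $\kappa$, so it is alternating by $(C_{s-1})$ and $(B_{s-1})$. Thus $W$ is alternating in $Z\setminus\{u\}$. This step used only that $|Z|\geq3$, that all distances are at least 3, and that $d_W(u,v)=4$. So we may interchange $u$ and $v$, and $W$ is also alternating in $Z\setminus\{v\}$. As $|Z|\geq3$, it is alternating in $Z$. Lemma \ref{parity} with $\ell=4$ gives $d_W(u,v)\geq5$, a contradiction.

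\smallskip

{\em Proof of $(B_s)$.} Let $\tau$ exchange two legs $u,v$, and put $W^+=W+W\tau$. All distances of $W^+$ are at least 3. Lemma \ref{parity} with $\ell=3$ gives $d_{W^+}(u,v)\geq4$. Hence $W^+=0$ by $(A_s)$.
\end{proof}

We now turn to the simple Lie algebra $\g$. Normalize the invariant form so that long roots have squared length 2. The Casimir element then acts on $\g$ by $2h$, where $h$ is the dual Coxeter number. Hence on an invariant tensor with $n$ factors
\begin{equation}\label{cas}
\sum_{j\neq i}t_{ij}=-2h\quad\text{for each } i,\qquad\qquad \sum_{i<j}t_{ij}=-nh .
\end{equation}
Let $\g_c$ be a compact real form. We take the basis $(e_a)$ in $i\g_c$, and use the Hermitian product for which it is orthonormal. Then the $t_{ij}$ are self-adjoint. So the Lie algebra $\LL_n\subseteq\gl(H_n)$ that they generate is closed under adjoints, and is reductive. It is normalized by the symmetric group $S_n$, and it contains the scalars by \eqref{cas}. We write $\Omega=\sum_a e_a\otimes e_a$.

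We recall the decomposition of the tensor square into irreducible $\Aut(\g)$-modules \cite{Deligne,LM,Vogel}. It is multiplicity free, and has the form
$$\Lambda^2\g=\g\oplus X,\qquad S^2\g=\C\Omega\oplus Y\oplus Y'\oplus Y''.$$
On these six summands $t$ acts respectively by
\begin{equation}\label{eig}
-h,\quad 0,\quad -2h,\quad 2,\quad -\beta,\quad -\gamma .
\end{equation}
All six summands are present in the following cases.
$$\begin{array}{c|ccc}
 &\ssl_N\ (N\geq4)&\so_N\ (N\geq7,\ N\neq8)&\ssp_{2m}\ (m\geq2)\\ \hline
h&N&N-2&m+1\\
\beta&2&4&1\\
\gamma&N&N-4&m+2
\end{array}$$
In the next cases $Y''$ is absent.
$$\begin{array}{c|ccccccc}
 &\ssl_3&G_2&\so_8&F_4&E_6&E_7&E_8\\ \hline
h&3&4&6&9&12&18&30\\
\beta&3&10/3&4&5&6&8&12
\end{array}$$
For $\ssl_2$ we have $h=2$, and $X,Y',Y''$ are absent. In all cases the spectrum of $t$ lies in $[-2h,2]$, and the eigenspace of $-2h$ is $\C\Omega$. The spaces $H_2$ and $H_3$ are lines, so Theorem \ref{main} holds for $n=2,3$.

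A diagram, connected or not, defines a tensor: put the structure constants at the trivalent vertices and contract along the edges. The following fact is a case of Schrijver's theorem \cite{Schrijver}.

\begin{lem}\label{fft}
The tensors of the diagrams on $\{1,\dots,n\}$ span $H_n$.
\end{lem}

\begin{proof}
The stabilizer in $O(\g_c)$ of the bracket $f\in\Lambda^3\g_c$ is $\Aut(\g_c)$. So $T\in H_n$ is the value at $f$ of a continuous equivariant map from the compact orbit of $f$ to $\g^{\otimes n}$. Approximate this map uniformly by polynomial maps on $\Lambda^3\g_c$, and average them over $O(\g_c)$. By Weyl's first fundamental theorem, the equivariant polynomial maps are linear combinations of diagrams. Thus $T$ lies in the closure of the span of their tensors, and a linear subspace is closed.
\end{proof}

Let $\mu_{ij}:H_n\to H_{n-1}$ be the bracket of the $i$-th and $j$-th factors. Call a subspace of $H_n$ {\em stable} if it is preserved by $S_n$ and by all the $t_{ij}$.

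\begin{prop}\label{harm}
If $n\geq3$ and $M\subseteq H_n$ is a non-zero stable subspace, then $\mu_{12}M\neq0$.
\end{prop}

\begin{proof}
Suppose not. Then all the $\mu_{ij}$ vanish on $M$. So does the contraction of any two factors. Indeed the projector on $\C\Omega$ is a polynomial in $t$, so otherwise $M$ would contain a tensor $\Omega\otimes T'\neq0$. But $\mu_{23}(\Omega\otimes T')\neq0$, because $\g$ has trivial centre.

The bilinear form induced on $H_n$ is non-degenerate. By Lemma \ref{fft} there are $T\in M$ and a diagram $D$ with $(T,D)\neq0$. Choose the pair so that $D$ has the least possible size. Write $D=D_0\sqcup D_1$, where $D_0$ is the component of the leg 1, and let $Z$ be the set of legs of $D_0$. Since $H_1=0$ and $H_2=\C\Omega$, we have $|Z|\geq3$. On connected diagrams $C$ on $Z$ of the same size as $D_0$, define the weight system
$$W(C)=(T,\ C\sqcup D_1).$$

No distance of $W$ equals 1, because $\mu_{ij}T=0$. If $C$ has a chord between the legs $i$ and $j$, and $C'$ is obtained by deleting it, then
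$$W(C)=\pm(t_{ij}T,\ C'\sqcup D_1)=0$$
by minimality. So all distances are at least 3, and $W$ is alternating by Proposition \ref{alt}.

Let $C$ be the antisymmetrization of $D_0$, so that $W(C)=W(D_0)\neq0$. By \eqref{cas}, applied to $C$,
$$-|Z|\,h\,W(C)=\sum_{i<j,\ i,j\in Z}(t_{ij}T,\ C\sqcup D_1).$$
In the term indexed by $i,j$ we may replace $T$ by its antisymmetric part in these two factors. This part is killed by $\mu_{ij}$, so in these factors it lies in $X$, where $t=0$. Hence every term vanishes, a contradiction.
\end{proof}

\begin{cor}\label{irr}
Let $n\geq4$, and assume Theorem \ref{main} for $n-1$. Then the only stable subspaces of $H_n$ are $0$ and $H_n$.
\end{cor}

\begin{proof}
Let $M\neq0$ be stable. For $i,j\geq3$ we have
$$\mu_{12}(t_{1j}+t_{2j})=t_{1,j-1}\,\mu_{12},\qquad \mu_{12}\,t_{ij}=t_{i-1,j-1}\,\mu_{12}.$$
So $\mu_{12}M$ is an $\LL_{n-1}$-submodule, and by Proposition \ref{harm} it is all of $H_{n-1}$.

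Let $\pi=-t_{12}(1-(12))/2h$ be the projector on $\g\subseteq\Lambda^2\g$ in the first two factors. Then $\mu_{12}\pi=\mu_{12}$, and $\mu_{12}$ is injective on $\pi H_n$. Hence $\pi M=\pi H_n\neq0$, and this space is contained in $M$. The orthogonal complement of $M$ is also stable. It does not contain $\pi H_n$, so it is zero.
\end{proof}

\begin{lem}\label{four}
Theorem \ref{main} holds for $n=4$.
\end{lem}

\begin{proof}
The space $H_4\cong\End_{\Aut(\g)}(\g\otimes\g)$ is a sum of lines, one for each summand of $\g\otimes\g$, and $t_{12}$ acts on them by \eqref{eig}.

Decompose $H_4$ orthogonally into irreducible $\LL_4$-modules. Each of the tensors $\Omega_{12}\Omega_{34}$, $\Omega_{13}\Omega_{24}$, $\Omega_{14}\Omega_{23}$ spans an eigenspace of some $t_{1j}$, so it lies in one summand. No two of them are orthogonal, so they lie in the same summand. This summand is generated by the three tensors, hence it is stable. By Corollary \ref{irr}, $\LL_4$ is irreducible. Thus $\LL_4=\C\oplus\s$, with $\s$ semisimple and irreducible.

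The dimension of $H_4$ is 3, 5 or 6. Suppose that $\s\neq\ssl(H_4)$. By the list of irreducible representations in these dimensions, one of three cases occurs: $\s$ preserves a non-degenerate bilinear form; or $\s=\ssl_3$ acts on $S^2\C^3$; or $\s=\ssl_2\oplus\ssl_3$ acts on $\C^2\otimes\C^3$. We exclude them in turn. The eigenvalues of $t_{12}+2h$ are
$$0,\quad h,\quad 2h-\gamma,\quad 2h-\beta,\quad 2h,\quad 2h+2,$$
where those of the absent summands are omitted.

In the first case this spectrum is symmetric under $x\mapsto 2h+2-x$. For $\ssl_2$ it is $\{0,2,6\}$, which is not symmetric. Otherwise it contains $2h$, and therefore 2. By the tables this happens only for $\ssp_4$, where the spectrum is $\{0,2,3,5,6,8\}$. The transposition $(12)$ normalizes $\s$, so it multiplies the invariant form by a constant. The form pairs the eigenlines of 0 and 8, which are both symmetric. It also pairs the eigenline of 2, which is symmetric, with that of 6, which is antisymmetric. The constant would be both $1$ and $-1$.

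In the second case the spectrum is $\{0,c,d,2c,c+d,2d\}$ with $0\leq c\leq d$. The two largest eigenvalues give $d=h+1$ and $c=h-1$. Then $h$ is not in the spectrum, since $h\geq3$.

In the third case the transposition $(12)$ normalizes both factors of $\s$, so it acts as $A\otimes B$, with $A^2$ scalar. Its trace is $4-2\neq0$. Hence the $2\times2$ matrix $A$ has non-zero trace, and is scalar. The same holds for every transposition, so $S_4$ centralizes the factor $\ssl_2$. Then all the $t_{ij}$ have the same component in $\ssl_2$, and they cannot generate it.
\end{proof}

Let $K=\Hom_{\Aut(\g)}(\g,\g^{\otimes3})\cong H_4$, so that $K\otimes\g$ is the isotypic component of $\g$ in $\g^{\otimes3}$. From now on an operator on a subspace is extended by zero on the orthogonal complement.

\begin{lem}\label{three}
The Lie algebra $\mathfrak m$ generated by $t_{12},t_{13},t_{23}$ in $\End(\g^{\otimes3})$ contains $\ssl(K)\otimes1$.
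\end{lem}

\begin{proof}
The algebra $\mathfrak m$ is reductive and commutes with $\Aut(\g)$. By \eqref{cas} and Lemma \ref{four} it maps onto $\gl(K)$. So some simple ideal $\s$ of $\mathfrak m$ maps isomorphically onto $\ssl(K)$. Since $t_{12}$ has the eigenvalues $2$ and $-2h$ on $K$, there is a non-zero $x\in\s$ with
$$[t_{12},x]=(2h+2)x .$$
The spectrum of $t_{12}$ lies in $[-2h,2]$, so $x$ kills all its eigenspaces except that of $-2h$. That eigenspace is $\Omega\otimes\g\subseteq K\otimes\g$. Hence $x$ vanishes on the orthogonal complement of $K\otimes\g$. As $\s$ is simple, all of $\s$ vanishes there.
\end{proof}

The last step enlarges a special linear subalgebra, as is usual in density proofs, compare \cite{Kdense}.

\begin{prop}\label{step}
Let $n\geq5$. If Theorem \ref{main} holds for $n-1$ and $n-2$, then it holds for $n$.
\end{prop}

\begin{proof}
Applying the elements of $K$ to the first factor embeds $U_0=K\otimes H_{n-2}$ in $H_n$. This space is non-zero, since $H_{n-2}$ contains products of $\Omega$ and the bracket. By Lemma \ref{three}, $\LL_n$ contains $\ssl(K)\otimes1$. We claim that it contains $\ssl(U_0)$.

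As an $\ssl(K)$-module, $\End(H_n)$ is the sum of $\ssl(K)\otimes\End(H_{n-2})$ and of copies of $\C$, $K$ and $K^*$. The submodule $\LL_n$ is the sum of its isotypic components. Its adjoint component is $\ssl(K)\otimes B$, for a subspace $B\subseteq\End(H_{n-2})$ containing 1.

The elements $t_{1,j+2}+t_{2,j+2}+t_{3,j+2}$ and $t_{i+2,j+2}$ of $\LL_n$, with $i,j\geq2$, preserve $U_0$ and its complement. They act on $U_0$ as $1\otimes t_{1j}$ and $1\otimes t_{ij}$. So $B$ is an ideal of the Lie algebra $\LL_{n-2}=\gl(H_{n-2})$.

Consider the elements $\varphi(x)=\Omega\otimes x$ and $\psi(x)=x\otimes\Omega$ of $K$, which have the same norm. Since the operators $\ad e_a$ are traceless, on $H_{n-2}$ we have
$$\varphi^*\,t_{34}\,\varphi=(\dim\g)\,t_{12},\qquad\psi^*\,t_{34}\,\psi=0 .$$
The difference of the left-hand sides depends only on the adjoint component of $t_{34}$, so it belongs to $B$. Thus $t_{12}\in B$. An ideal of $\gl(H_{n-2})$ is invariant under conjugation, so $B$ contains all the $t_{ij}$, and $B=\End(H_{n-2})$. The space $\ssl(K)\otimes\End(H_{n-2})$ generates $\ssl(U_0)$, which proves the claim.

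Let $U\supseteq U_0$ be a maximal subspace with $\ssl(U)\subseteq\LL_n$. Since $\dim U\geq3$, the space $\Hom(U,U^\perp)$ is an isotypic component of the $\ssl(U)$-module $\End(H_n)$. The corresponding component of $\LL_n$ is $\Hom(U,V)$ for some $V\subseteq U^\perp$. Taking adjoints, $\LL_n$ also contains $\Hom(V,U)$, and hence $\ssl(U\oplus V)$. By maximality $V=0$, so $U$ is an $\LL_n$-submodule.

For $\sigma\in S_n$ the space $\sigma U$ is a submodule too. If it is not orthogonal to $U$, then it contains $\ssl(U)\,\sigma U=U$, and so equals $U$. Now $U$ contains $\Omega\otimes H_{n-2}$. This subspace is preserved by all adjacent transpositions except $(23)$, and
$$\langle(23)(\Omega\otimes T),\ \Omega\otimes T\rangle=\langle T,T\rangle .$$
So $U$ is stable, and $U=H_n$ by Corollary \ref{irr}. As $\LL_n$ contains the scalars, it is $\gl(H_n)$.
\end{proof}

The cases $n=2,3$, Lemma \ref{four} and Proposition \ref{step} prove Theorem \ref{main} by induction on $n$.

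\section{Computing the monodromy group}

For $z\in\C$ consider the Knizhnik--Zamolodchikov connection
$$d-\frac{z}{2\pi i}\sum_{j<k}t_{jk}\,d\log(x_j-x_k)$$
on the trivial bundle with fibre $H_n$ over the configuration space of $n$ points in $\C$. It is flat, and its monodromy $\rho_z:P_n\to GL(H_n)$ is an entire function of $z$. On the standard generators $A_{jk}$ of $P_n$ we have
$$\rho_z(A_{jk})=1+z\,t_{jk}+O(z^2).$$
The eigenvalues of $\rho_z(A_{jk})$ are the numbers $e^{z\lambda}$, where $\lambda$ runs over the eigenvalues of the residue $t_{jk}$. The passage from the Lie algebra of residues to the Zariski closure follows the method used by Marin \cite{Marin}.

\begin{Thm}\label{dense}
For every complex simple Lie algebra $\g$ and every $n\geq2$ there is a closed discrete set $E\subset\C$ such that, for $z\notin E$, the Zariski closure of $\rho_z(P_n)$ contains $SL(H_n)$.
\end{Thm}

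\begin{proof}
We may assume $n\geq4$. The operators
$$z^{-1}\bigl({\rm Ad}\,\rho_z(A_{jk})-1\bigr)$$
on $\ssl(H_n)$ are entire in $z$, and equal $\ad t_{jk}$ at $z=0$. By Theorem \ref{main} and Burnside's theorem, finitely many words in them form a basis of $\End(\ssl(H_n))$ at $z=0$. The determinant of these words is a non-zero entire function. Outside its set of zeros $E_1$, the group $P_n$ acts irreducibly on $\ssl(H_n)$.

Let $z\notin E_1$, and let $G$ be the Zariski closure of the image of $P_n$ in $PGL(H_n)$. Its Lie algebra is an invariant subspace of $\ssl(H_n)$. So $G$ is either $PGL(H_n)$ or finite.

Suppose that $G$ is finite, and let $F$ be its preimage in $SL(H_n)$. By Jordan's theorem $F$ has a normal abelian subgroup $A$ of index at most $c$, where $c$ depends only on $\dim H_n$. The traceless elements in the linear span of $A$ commute, so they form a proper invariant subspace of $\ssl(H_n)$. This subspace is zero. Hence $A$ consists of scalars and $|G|\leq c$. Comparing the eigenvalues $2$ and $-2h$ of $t_{12}$, we find that $e^{(2h+2)z}$ is a root of unity of order at most $c$. This confines $z$ to a closed discrete set $E_2$.

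For $z\notin E=E_1\cup E_2$ we thus have $G=PGL(H_n)$. Taking commutators shows that the closure in $GL(H_n)$ contains $SL(H_n)$.
\end{proof}

In particular the conclusion holds for all sufficiently small $z\neq0$. The value $z=2\pi i/(\ell+h)$ corresponds to the conformal field theory of integer level $\ell>0$. For $\ell$ large compared with $n$, the space of conformal blocks with $n$ adjoint insertions is the full space of invariant tensors. The monodromy on conformal blocks preserves a positive definite Hermitian form \cite{Belkale}, which we restrict to $H_n$.

\begin{cor}\label{unit}
Fix $\g$ and $n$. For all sufficiently large levels $\ell$, the image of $P_n$ is dense in the projective unitary group of $H_n$, for the usual topology.
\end{cor}

\begin{proof}
The closure of the image is a compact subgroup of $PU(H_n)$. Its complexification is its Zariski closure, which is $PGL(H_n)$ by Theorem \ref{dense}. So it has the same dimension as the connected group $PU(H_n)$, and the two coincide.
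\end{proof}

\end{document}
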